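\documentclass[10pt]{amsart}

\title[The virtual class as a Hilbert series]{The virtual class without concavity \\ as a Hilbert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\aA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\rR}{\mathfrak{C}}
\newcommand{\og}{{\overline{\gamma}}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\cvir}{c_{\mathrm{vir}}}
\newcommand{\cvirPV}{c_{\mathrm{vir}}^{\mathrm{PV}}}
\newcommand{\degvir}{\mathrm{degvir}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Td}{Td}
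\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{exa*}{Example}

\begin{document}

\begin{abstract}
We give a short proof of Gu\'er\'e's formula for Polishchuk and Vaintrob's virtual class in genus zero. It covers every case of the original statement, including broad states, loop polynomials with a concave variable, and Thom--Sebastiani sums. Up to a Todd class, the rational function in the formula is the Hilbert series of the cohomology of a graded two-periodic complex, and the Koszul resolution computes this series. The argument needs neither recursive complexes, nor localized Chern characters, nor equivariant intersection theory.
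\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}
The classical genus-zero mirror theorems start from a description of the virtual class as the top Chern class of a vector bundle. In the quantum singularity theory of Fan, Jarvis, Ruan, and Witten \cite{FJR}, such a description is available under a vanishing condition called concavity. It holds for Fermat polynomials, where it leads to the mirror theorem of Chiodo, Iritani, and Ruan \cite{CIR}, but it already fails for chain polynomials.

Gu\'er\'e \cite{G1} went beyond concavity by computing the algebraic virtual class of Polishchuk and Vaintrob \cite{PV} as a limit of characteristic classes. This formula, \cite[Theorem 3.21]{G1}, is the main result of his paper. He derives from it a comparison with the FJRW class and a mirror theorem for chain polynomials, and it is also one of the tools of He, Polishchuk, Shen, and Vaintrob \cite{HPSV}. In this paper we prove the formula by elementary homological algebra. The passage from the formula to its applications is unchanged and we do not repeat it.

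\subsection{The limit formula}
Let $\cL_1,\dotsc,\cL_N$ be the universal line bundles on the universal genus-zero $W$-spin curve $\pi \colon \cC \to S$. For a vector bundle $V$ on $S$, set
\begin{equation}\label{charclass}
\fc_x(V) := \Td(V) \cdot \sum_{q \geq 0} (-x)^q \Ch(\Lambda^q V^\vee).
\end{equation}
At $x=1$ this is the top Chern class. As a rational function of $x$ it is invertible, so it extends to K-theory, at the cost of a pole at $x=1$. Gu\'er\'e's theorem says that these poles cancel in a suitable product. Here is its simplest case.

\begin{thm}[Gu\'er\'e; see Theorem \ref{main}]
Let $W=x_1^{a_1}x_2+\dotsb+x_{N-1}^{a_{N-1}}x_N+x_N^{a_N+1}$. On narrow states, the genus-zero virtual class is
\begin{equation*}
\cvirPV = \lim_{\lambda \to 1} \prod_{j=1}^N \fc_{\lambda_j}(-R\pi_*\cL_j), \qquad \lambda_j := \lambda^{(-a_1)\dotsm(-a_{j-1})}.
\end{equation*}
\end{thm}

\subsection{Two earlier proofs}
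Following Chiodo \cite{Chiodo} and Polishchuk--Vaintrob, the virtual class is the Chern character of the cohomology of a two-periodic complex
\begin{equation*}
T = \Sym A^\vee \otimes \Lambda^\bullet B^\vee,
\end{equation*}
corrected by a Todd class. The cohomology is coherent on $S$, but $T$ has infinite rank, so its Euler characteristic cannot be taken term by term.

The proof in \cite{G1} truncates $T$ to a polytope of multi-degrees. The complement is cut into pieces, which are removed one after another by Green's vanishing theorem and spectral sequences. The sum over the polytope is then evaluated by an induction on the variables.

Acting on a suggestion of Polishchuk, Gu\'er\'e later found a shorter proof \cite{G3}, the simplest we know of. It is written for chain polynomials and also yields the Hodge integrals of \cite{G2}. The class is first rewritten, through \cite[Lemma 5.3.8]{Chiodo}, in terms of the bivariant localized Chern character of \cite{PV0}. The complex is deformed to a $\CC^*$-equivariant one, the localized Chern character is lifted to equivariant Chow groups, and the localization theorem of Edidin and Graham \cite{EG} is applied. The outcome is a formula in equivariant Euler classes, which is finally converted into the formula in $\fc_x$.

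\subsection{A Hilbert series}
Although $T$ is infinite over $\cO_S$, it is finite over the algebra $\cR=\Sym A^\vee$. We may therefore take its Euler characteristic term by term, provided that we use an additive invariant of $\cR$-modules. When the differential preserves a grading, the alternating sum of the sheaves $\Tor_q^\cR(\,\cdot\,,\cO_S)$ gives at once
\begin{equation}\label{idea}
\sum_q (-1)^q [\Lambda^q B^\vee] = \bigl([H^+(T)]-[H^-(T)]\bigr) \cdot \sum_q (-1)^q [\Lambda^q A^\vee]
\end{equation}
in the Grothendieck group of graded coherent sheaves on $S$. After applying the Chern character, we can divide by the last factor. The quotient is the product in Gu\'er\'e's formula, up to the Todd class, and it has a limit because it is the Hilbert series of a coherent object.

The weights come from \cite{G1}. The idea of reading them as a torus action, and of deforming away the monomials that this action does not preserve, comes from \cite{G3}. Identity \eqref{idea} is an instance of the K-theoretic self-intersection formula for a zero section, see \cite{Thomason} and \cite[Chapter 5]{CG}; the method goes back to Hilbert's use of free resolutions. Equivariant K-theory has also been applied to FJRW invariants in \cite{G4}, in order to obtain congruences. Our contribution is to observe that \eqref{idea}, applied to the very complex that defines the class, proves the theorem. The localized Chern character, its comparison with the definition, the localization theorem, and the final change of characteristic class all drop out.

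\subsection{Structure of the paper}
Sect.~\ref{sec1} fixes notation for invertible polynomials and spin curves. Sect.~\ref{sec2} recalls the definition of the virtual class. The proof is in Sect.~\ref{sec3}. Apart from textbook facts, it relies only on Polishchuk and Vaintrob's construction, as stated in Sect.~\ref{PVdata}; from \cite{G1} we take only definitions.

\section{Quantum singularity theory}\label{sec1}
We recall the objects that enter the statement of the theorem, in the terminology of \cite{G1}.

\subsection{Conventions and notations}
We work over $\CC$. The base $S$ is a smooth Deligne--Mumford stack of finite type on which coherent sheaves have finite locally free resolutions, as is the case for the moduli stacks below. Coherent sheaves on $S$ and on $S\times\aA^1$ thus have Chern characters. We treat one connected component of $S$ at a time.

We write $H^*(S)$ for the even cohomology with rational coefficients. Classes of positive degree are nilpotent, so an element of $H^*(S)\otimes\QQ(\lambda)$ is invertible as soon as its degree-zero part is non-zero.

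\subsection{Invertible polynomials and decorations}
By \cite{KS}, an invertible polynomial can be written
\begin{equation*}
W = x_1^{a_1}x_{t(1)}+\dotsb+x_N^{a_N}x_{t(N)},
\end{equation*}
where the graph $\Gamma_W$ with vertices $1,\dotsc,N$ and arrows $j\to t(j)$ has connected components of two kinds:
\begin{enumerate}
\item[(a)] an oriented segment whose last vertex $j$ carries the arrow $j \to j$ (Fermat and chain types);
\item[(b)] an oriented cycle of length at least two (loop type).
\end{enumerate}
We keep the standing assumption of \cite{G1}:
\begin{equation}\label{square}
x_j^2 \textrm{ divides the monomial } x_j^{a_j}x_{t(j)}, \textrm{ for every } j.
\end{equation}

Let $\Aut(W)$ be the group of diagonal symmetries of $W$ and fix $\og=(\gamma(1),\dotsc,\gamma(n))$ in $\Aut(W)^n$. A pair $(i,j)$ is \emph{broad} if $\gamma_j(i)=1$, in which case $(i,t(j))$ is broad too. The broad pairs label the coordinates $x_j(i)$ of an affine space $\aA^\og$. On this space, the polynomial
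\begin{equation*}
W_\og := \sum_{(i,j) \textrm{ broad}} x_j(i)^{a_j}\,x_{t(j)}(i)
\end{equation*}
has no critical point other than the origin.

\begin{dfn}
A decoration $\rR_\og$ is a set of broad pairs, which are called crossed; the other broad pairs are called uncrossed. It is admissible if the following holds for each broad pair $(i,j)$: when $t(j)=j$ the pair is crossed, and when $t(j)\neq j$ exactly one of $(i,j)$ and $(i,t(j))$ is crossed.
\end{dfn}

We fix an admissible decoration and denote by $r_j$ the number of indices $i$ such that $(i,j)$ is crossed.

\subsection{Moduli space and concave variables}
A $W$-spin curve is a stable orbifold curve $(\cC;\sigma_1,\dotsc,\sigma_n)$ with line bundles $\cL_1,\dotsc,\cL_N$ and isomorphisms
\begin{equation*}
\cL_j^{\otimes a_j}\otimes\cL_{t(j)} \simeq \omega_{\cC,\log}.
\end{equation*}
Here $\omega_{\cC,\log}$ is the pull-back of $\omega_C(\sigma_1+\dotsb+\sigma_n)$ from the coarse curve $C$. The spin curve has type $\og$ if $\cL_j$ has monodromy $\gamma_j(i)$ at $\sigma_i$. Let $\sS_{0,n}(\og)$ be the moduli stack of such curves in genus zero, and put
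\begin{equation*}
\cL_j^\rR := \cL_j\Bigl(-\sum_{i \,:\, (i,j) \textrm{ crossed}}\sigma_i\Bigr).
\end{equation*}

\begin{dfn}
The variable $x_j$ is concave if $H^0(\cC,\cL_j^\rR)=0$ for every genus-zero $W$-spin curve of type $\og$.
\end{dfn}

The next fact is well known, compare \cite[Proposition 3.1]{CIR}.

\begin{lem}\label{last}
If $t(j)=j$, then $x_j$ is concave.
\end{lem}

\begin{proof}
Regard a section $f$ of $\cL_j^\rR$ as a section of $\cL_j$. It vanishes at every $\sigma_i$, because either $(i,j)$ is crossed or the monodromy is non-trivial. Hence the section $f^{a_j+1}$ of $\omega_{\cC,\log}$ comes from $H^0(C,\omega_C)=0$. As $\cC$ is reduced, $f=0$.
\end{proof}

\section{Virtual class from Koszul complexes}\label{sec2}
In Sect.~\ref{pairs}, we describe the kind of complex we deal with. In Sect.~\ref{PVdata}, we list the output of Polishchuk and Vaintrob's construction. In Sect.~\ref{defclass}, we insert the broad states and define the virtual class.

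\subsection{Non-degenerate pairs}\label{pairs}
Let $\beta\colon A\to B$ be a morphism of vector bundles on $S$, let $\cR:=\Sym A^\vee$, and let $\alpha$ be a global section of $\cR\otimes B^\vee$. We view $\beta$ as a section of $\cR\otimes B$, and $\alpha$ as a fibrewise polynomial map $A\to B^\vee$.

\begin{dfn}
The pair $(\alpha,\beta)$ is non-degenerate if $\langle\alpha,\beta\rangle=0$ in $\cR$ and if no non-zero vector $v$ in a fibre of $A$ satisfies both $\alpha(v)=0$ and $\beta(v)=0$.
\end{dfn}

Such a pair defines a two-periodic complex of $\cR$-modules
\begin{equation*}
T^+:=\cR\otimes\Lambda^{\mathrm{even}}B^\vee, \qquad T^-:=\cR\otimes\Lambda^{\mathrm{odd}}B^\vee, \qquad \delta:=\alpha\wedge\cdot+\iota(\beta),
\end{equation*}
where $\iota$ denotes contraction. We recall why its cohomology is finite.

\begin{lem}\label{coherent}
The sheaves $H^\pm(T)$ are coherent over $\cO_S$.
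\end{lem}

\begin{proof}
For local sections $b$ of $B$ and $\varphi$ of $B^\vee$, the anticommutators of $\delta$ with $\iota(b)$ and with $\varphi\wedge\cdot$ are $\langle\alpha,b\rangle$ and $\langle\varphi,\beta\rangle$. These functions therefore annihilate $H^\pm(T)$. By the Nullstellensatz, they generate an ideal containing a power of the ideal $A^\vee\cR$. Since $H^\pm(T)$ is finitely generated over $\cR$, it is finitely generated over $\cO_S$.
\end{proof}

We can thus set
\begin{equation}\label{cvirpair}
\cvir(\alpha,\beta) := \bigl(\Ch H^+(T)-\Ch H^-(T)\bigr)\,\frac{\Td(B)}{\Td(A)} \in H^*(S).
\end{equation}

\subsection{Polishchuk and Vaintrob's construction}\label{PVdata}
Let $S\to\sS_{0,n}(\og)$ be the finite \'etale cover parametrizing rigidified spin curves. Over it, $\cL_j|_{\sigma_i}$ is trivialized for every broad pair $(i,j)$. In \cite[Sect.~4.2, Steps 1--4]{PV}, Polishchuk and Vaintrob construct vector bundles $A=\bigoplus_j A_j$ and $B=\bigoplus_j B_j$ on $S$ with the following data.
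\begin{enumerate}
\item[(PV1)] A morphism $\beta=\bigoplus_j\beta_j$ such that $\beta_j\colon A_j\to B_j$ represents $R\pi_*\cL_j$.
\item[(PV2)] For each broad pair, a linear form $z_j(i)\colon A_j\to\cO_S$. Over a point $s$, it restricts on $\ker\beta_{j,s}=H^0(\cC_s,\cL_j)$ to the evaluation at $\sigma_i$. These forms define a fibrewise surjective map $Z\colon A\to\aA^\og$.
\item[(PV3)] For each monomial $x_j^{a_j}x_{t(j)}$, a section $\alpha_j$ of the subsheaf
\begin{equation*}
\Sym^{a_j}A_j^\vee\otimes B_{t(j)}^\vee+\bigl(\Sym^{a_j-1}A_j^\vee\cdot A_{t(j)}^\vee\bigr)\otimes B_j^\vee
\end{equation*}
of $\cR\otimes B^\vee$. The sum $\alpha=\sum_j\alpha_j$ satisfies $\langle\alpha,\beta\rangle=Z^*W_\og$.
\item[(PV4)] The sections $\alpha$ and $\beta$ have no common zero off the zero section.\footnote{Step 4 of \cite[Sect.~4.2]{PV} checks this on $Z^{-1}(0)$, which suffices. A common zero is a critical point of $\langle\alpha,\beta\rangle=Z^*W_\og$ in its fibre, so it lies in $Z^{-1}(0)$ by the surjectivity of $Z$.}
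\end{enumerate}
The fundamental matrix factorization is obtained from the Koszul factorization $\{-\alpha,\beta\}$ of $-Z^*W_\og$.

\subsection{Broad states and virtual class}\label{defclass}
Let $\tB_j:=B_j\oplus\cO_S^{r_j}$, with one trivial summand for each crossed pair $(i,j)$, and let $e_j(i)$ be the corresponding section of $\tB_j^\vee$. Let $\tb_j\colon A_j\to\tB_j$ have as components $\beta_j$ and the forms $z_j(i)$ with $(i,j)$ crossed. Set
\begin{equation*}
\ta_j := -\alpha_j+\sum_{i \,:\, (i,j) \textrm{ crossed}} z_j(i)^{a_j-1}z_{t(j)}(i)\,e_j(i)+\sum_{i \,:\, (i,j) \textrm{ uncrossed}} z_j(i)^{a_j}\,e_{t(j)}(i).
\end{equation*}
We write $\tB$, $\tb$, and $\ta$ for the sums over $j$.

The new terms come from the Koszul factorization of $W_\og$ that represents the state $e(\rR_\og)$ in \cite[Sect.~2.4]{G1}. The pair $(\ta,\tb)$ is that of \cite[Sect.~2.5]{G1}; we have only grouped the terms of $\ta$ by monomial. Give both $A_j^\vee$ and $\tB_j^\vee$ the multi-degree of the variable $x_j$.

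\begin{lem}\label{data}
The pair $(\ta,\tb)$ is non-degenerate. Moreover, for every $j$,
\begin{enumerate}
\item[(a)] $\ta_j$ has the multi-degree of $x_j^{a_j}x_{t(j)}$, and $\langle\ta_j,\tb\rangle=0$;
\item[(b)] the kernel of $\tb_j$ over a point $s$ is $H^0(\cC_s,\cL_j^\rR)$;
\item[(c)] $A_j-\tB_j=R\pi_*\cL_j-r_j\,\cO_S=R\pi_*\cL_j^\rR$ in K-theory.
\end{enumerate}
\end{lem}

\begin{proof}
The multi-degree is read off from (PV3) and the definition of $\ta_j$. Paired with $\tb$, the new terms of $\ta$ add up to $Z^*W_\og$, so that $\sum_j\langle\ta_j,\tb\rangle=0$. The summands have distinct multi-degrees, hence each is zero. Non-degeneracy now follows from (PV4), as $-\alpha$ and $\beta$ are components of $\ta$ and $\tb$. Finally, (b) and (c) follow from (PV1) and (PV2), since $\cL_j/\cL_j^\rR$ is the sum of the trivialized sheaves $\cL_j|_{\sigma_i}$ with $(i,j)$ crossed.
\end{proof}

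\begin{dfn}[{\cite[Sect.~2.5]{G1}}]
The value of Polishchuk and Vaintrob's virtual class on the state $e(\rR_\og)$ is $\cvirPV(e(\rR_\og)):=\cvir(\ta,\tb)$.
\end{dfn}

Rational cohomology injects under finite \'etale covers, and we identify $H^*(\sS_{0,n}(\og))$ with its image in $H^*(S)$.

\section{Graded complexes}\label{sec3}
The first three parts of this section do not involve spin curves. We expand the class $\fc_x$ in Chern characters (Sect.~\ref{charsec}), compute \eqref{cvirpair} when the differential preserves a grading (Sect.~\ref{gradedsec}), and check its invariance under deformation (Sect.~\ref{defsec}). The theorem follows in Sect.~\ref{mainsec}.

\subsection{The characteristic class}\label{charsec}
The class \eqref{charclass} is multiplicative, with degree-zero part $(1-x)^{\rank V}$. It thus extends to a homomorphism from $K^0(S)$ to the units of $H^*(S)\otimes\QQ(x)$, in which we may substitute $x=\lambda^k$ for any integer $k\neq0$. For $E\in K^0(S)$, we have
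\begin{equation}\label{expform}
\fc_x(-E)=(1-x)^{-\Ch_0(E)}\exp\Bigl(\sum_{l\geq1}s_l(x)\Ch_l(E)\Bigr),
\end{equation}
where
\begin{equation}\label{sl}
s_l(x):=\frac{B_l(0)}{l}+(-1)^l\sum_{k=1}^l(k-1)!\,\Bigl(\frac{x}{1-x}\Bigr)^k\gamma(l,k).
\end{equation}
The $B_l(0)$ are the Bernoulli numbers, and the Stirling numbers $\gamma(l,k)$ are given by $(e^y-1)^k/k!=\sum_l\gamma(l,k)\,y^l/l!$.

Indeed, by the splitting principle it is enough to check \eqref{expform} on a line bundle $L$. With $y=c_1(L)$,
\begin{equation*}
(1-x)\,\fc_x(-L)=\frac{1-e^{-y}}{y}\cdot\Bigl(1-\frac{x}{1-x}\,(e^{-y}-1)\Bigr)^{-1},
\end{equation*}
and the coefficients of $y^l/l!$ in the logarithms of these two factors are the two terms of \eqref{sl}.

\subsection{The Hilbert series of the cohomology}\label{gradedsec}
A $\ZZ$-graded coherent sheaf $M=\bigoplus_k M_k$ on $S$ has finitely many non-zero pieces. Its Hilbert series is the Laurent polynomial
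\begin{equation*}
\Ch_\lambda(M):=\sum_k\Ch(M_k)\,\lambda^k.
\end{equation*}

\begin{pro}\label{hilbert}
Let $(\alpha,\beta)$ be a non-degenerate pair on $A=\bigoplus_jA_j$ and $B=\bigoplus_jB_j$, and let $k_1,\dotsc,k_N$ be non-zero integers. Grade $\cR$ and $T$ by giving weight $k_j$ to $A_j^\vee$ and to $B_j^\vee$. If $\delta$ preserves the weight, then
\begin{equation}\label{hilbertformula}
\prod_{j=1}^N\fc_{\lambda^{k_j}}(B_j-A_j)=\bigl(\Ch_\lambda H^+(T)-\Ch_\lambda H^-(T)\bigr)\,\frac{\Td(B)}{\Td(A)}.
\end{equation}
In particular, the left-hand side is a Laurent polynomial in $\lambda$, with value $\cvir(\alpha,\beta)$ at $\lambda=1$.
\end{pro}

\begin{proof}
For $V=A$ or $V=B$, put $P_V:=\sum_q(-1)^q\Ch_\lambda(\Lambda^qV^\vee)$, so that
\begin{equation}\label{PV}
P_V\cdot\Td(V)=\prod_{j=1}^N\fc_{\lambda^{k_j}}(V_j).
\end{equation}

Let $M$ be a finitely generated graded $\cR$-module. By the Koszul resolution of $\cO_S=\cR/A^\vee\cR$, the graded sheaves $\Tor_q^\cR(M,\cO_S)$ are the homology of the bounded complex $M\otimes_{\cO_S}\Lambda^\bullet A^\vee$. They are finitely generated over $\cR$ and annihilated by $A^\vee$, hence coherent over $\cO_S$. By the long exact sequence of $\Tor$,
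\begin{equation*}
\chi(M):=\sum_q(-1)^q\Ch_\lambda\Tor_q^\cR(M,\cO_S)
\end{equation*}
is additive in short exact sequences.

Let $I^\pm\subset K^\pm\subset T^\pm$ be the images and kernels of $\delta$. They are graded $\cR$-submodules, with $K^\pm/I^\pm=H^\pm(T)$ and $T^\pm/K^\pm\simeq I^\mp$. Hence $\chi(T^\pm)=\chi(H^\pm(T))+\chi(I^+)+\chi(I^-)$, and
\begin{equation}\label{euler}
\chi(T^+)-\chi(T^-)=\chi(H^+(T))-\chi(H^-(T)).
\end{equation}

The $\cR$-modules $T^\pm$ are locally free, so only $\Tor_0$ contributes to the left-hand side, which equals $P_B$. By Lemma \ref{coherent}, the complexes $H^\pm(T)\otimes\Lambda^\bullet A^\vee$ have coherent terms. Their Euler characteristics can thus be taken term by term, which gives $\chi(H^\pm(T))=P_A\cdot\Ch_\lambda H^\pm(T)$. Equation \eqref{euler} becomes
\begin{equation*}
P_B=P_A\cdot\bigl(\Ch_\lambda H^+(T)-\Ch_\lambda H^-(T)\bigr).
\end{equation*}
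The degree-zero part of $P_A$ is $\prod_j(1-\lambda^{k_j})^{\rank A_j}\neq0$. We divide by $P_A$ and use \eqref{PV}.
\end{proof}

The weights may have both signs, and the graded pieces of $T$ may have infinite rank: no Hilbert series of $T$ itself is ever formed.

\begin{exa*}
Over a point, take $A=A_1$ and $B=B_2$ of rank one, with coordinates $x$ and $\theta$ of weights $1$ and $-a$. Let $\beta=0$ and $\alpha=x^a\theta$. The cohomology is odd, with basis $\theta,x\theta,\dotsc,x^{a-1}\theta$, and \eqref{hilbertformula} reads
\begin{equation*}
\frac{1-\lambda^{-a}}{1-\lambda}=-(\lambda^{-a}+\dotsb+\lambda^{-1}).
\end{equation*}
The value $-a$ at $\lambda=1$ is the familiar factor in non-concave three-point correlators.
\end{exa*}

\subsection{Deformation of the differential}\label{defsec}
The following lemma plays the part of the homotopy invariance of localized Chern characters in \cite{G3}.

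\begin{lem}\label{deform}
If the pair $(\alpha'+c\,\alpha'',\beta)$ is non-degenerate for every $c\in\CC$, then $\cvir(\alpha'+c\,\alpha'',\beta)$ does not depend on $c$.
\end{lem}

\begin{proof}
Let $T_c$ be the complex of this pair and let $u$ be the coordinate on $\aA^1$. The pair $(\alpha'+u\,\alpha'',\beta)$ on $S\times\aA^1$ is non-degenerate, so its complex $\mathbf{T}$ has coherent cohomology $\mathbf{H}^\pm$. The sequence $0\to\mathbf{T}\xrightarrow{u-c}\mathbf{T}\to T_c\to0$ yields exact sequences
\begin{equation*}
0\to\coker(u-c\,|\,\mathbf{H}^\pm)\to H^\pm(T_c)\to\ker(u-c\,|\,\mathbf{H}^\mp)\to0.
\end{equation*}
In K-theory, restriction to the divisor $S\times\{c\}$ is the cokernel of $u-c$ minus its kernel. Therefore $\Ch H^+(T_c)-\Ch H^-(T_c)$ is the restriction to $S\times\{c\}$ of the class $\Ch\mathbf{H}^+-\Ch\mathbf{H}^-$. Since $\aA^1$ is contractible, it is independent of $c$.
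\end{proof}

\subsection{Computing the virtual class}\label{mainsec}
We now prove \cite[Theorem 3.21]{G1} in full.

\begin{thm}[Gu\'er\'e]\label{main}
Let $W$ be an invertible polynomial, let $\og\in\Aut(W)^n$, and let $\rR_\og$ be an admissible decoration. Suppose that there is a concave variable in every connected component of $\Gamma_W$. Then the rules
\begin{equation}\label{rules}
\begin{array}{lcll}
\lambda_{t(j)} & = & \lambda_j^{-a_j} & \textrm{when $x_j$ is not concave,}\\
\lambda_j & = & \lambda & \textrm{for the indices not reached by the first rule,}
\end{array}
\end{equation}
determine $\lambda_1,\dotsc,\lambda_N$, and in genus zero
\begin{align*}
\cvirPV(e(\rR_\og)) & = \lim_{\lambda\to1}\prod_{j=1}^N\fc_{\lambda_j}(-R\pi_*\cL_j^\rR)\\
& = \lim_{\lambda\to1}\prod_{j=1}^N(1-\lambda_j)^{r_j}\,\fc_{\lambda_j}(-R\pi_*\cL_j)\\
& = \lim_{\lambda\to1}\Biggl(\prod_{j=1}^N(1-\lambda_j)^{r_j-\Ch_0(R\pi_*\cL_j)}\Biggr)\exp\Biggl(\sum_{j=1}^N\sum_{l\geq1}s_l(\lambda_j)\Ch_l(R\pi_*\cL_j)\Biggr).
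\end{align*}
The three expressions under the limits are one and the same Laurent polynomial in $\lambda$. The integer $\degvir:=\sum_j\bigl(r_j-\Ch_0(R\pi_*\cL_j)\bigr)$ is non-negative, and
\begin{equation*}
\cvirPV(e(\rR_\og))\in\bigoplus_{k\geq\degvir}H^{2k}(\sS_{0,n}(\og),\QQ).
\end{equation*}
\end{thm}

\begin{proof}
\textit{Step $1$: the weights.}
Remove from $\Gamma_W$ the arrows that start at a concave variable. By Lemma \ref{last} this removes all arrows $j\to j$, and by hypothesis it opens every cycle. What remains is a disjoint union of oriented segments. Put $k_j=1$ at the first vertex of each segment and $k_{t(j)}=-a_jk_j$ along its arrows. The integers $k_j$ are non-zero, and $\lambda_j=\lambda^{k_j}$ is the only solution of \eqref{rules}.

\smallskip
\noindent
\textit{Step $2$: the concave monomials.}
Write $\ta=\alpha'+\alpha''$, where $\alpha''$ is the sum of the $\ta_j$ with $x_j$ concave. Let $v=(v_1,\dotsc,v_N)$ be a vector in a fibre of $A$ with $\tb(v)=0$. If $x_j$ is concave, then $v_j=0$ by Lemma \ref{data}(b). By \eqref{square} and Lemma \ref{data}(a), every term of $\ta_j$ has a factor in $A_j^\vee$, so that $\ta_j(v)=0$. Thus $\alpha''$ vanishes wherever $\tb$ does.

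It follows that the common zeros of $\alpha'+c\,\alpha''$ and $\tb$ do not depend on $c$. We also have $\langle\alpha'+c\,\alpha'',\tb\rangle=0$ by Lemma \ref{data}(a). All these pairs are therefore non-degenerate, and Lemma \ref{deform} gives
\begin{equation*}
\cvirPV(e(\rR_\og))=\cvir(\alpha',\tb).
\end{equation*}

\noindent
\textit{Step $3$: the formula.}
If $x_j$ is not concave, then $\ta_j$ has weight $a_jk_j+k_{t(j)}=0$. Hence $\alpha'$ has weight zero. Contraction by $\tb$ sends $\tB_j^\vee$ to $A_j^\vee$, so it preserves the weight as well. By Proposition \ref{hilbert},
\begin{equation*}
F(\lambda):=\prod_{j=1}^N\fc_{\lambda_j}(\tB_j-A_j)
\end{equation*}
is a Laurent polynomial with $F(1)=\cvir(\alpha',\tb)$. By Lemma \ref{data}(c), the equality $\fc_x(\cO_S)=1-x$, and \eqref{expform}, each of the three expressions in the statement equals $F(\lambda)$. In particular, its coefficients come from $\sS_{0,n}(\og)$.

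\smallskip
\noindent
\textit{Step $4$: the degree.}
In the third expression, the first factor is the degree-zero part of $F(\lambda)$, and its order at $\lambda=1$ is exactly $\degvir$. As $F$ has no pole there, $\degvir\geq0$. By \eqref{sl}, the function $s_l(\lambda_j)$ has a pole of order at most $l$ at $\lambda=1$. The degree-$2k$ part of the exponential thus has a pole of order at most $k$, and the degree-$2k$ part of $F(1)$ vanishes for $k<\degvir$.
\end{proof}

\begin{rem}
The same argument gives, in cohomology, the formula of \cite{G2,G3} for a chain polynomial in any genus. The constructions of Sect.~\ref{sec2} do not depend on the genus. Let $\EE$ be the Hodge bundle. The only further input, from \cite[Sect.~2.2]{G2}, is a choice of resolutions with a section $\eta$ of $\Sym^{a_N+1}A_N^\vee\otimes\EE$ that induces $f\mapsto f^{a_N+1}$ on each $H^0(\cC_s,\cL_N^\rR)$.

Replace $\tB$ by $\tB\oplus\EE^\vee$, extend $\tb$ by zero, and consider
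\begin{equation*}
\ta_1+\dotsb+\ta_{N-1}+c\,\ta_N+(1-c)\,\eta.
\end{equation*}
For $c\neq1$, a common zero $v$ of this section and of $\tb$ satisfies $\eta(v)=0$. Then $v_N=0$, so $\ta(v)=0$ and $v=0$. The pair is thus non-degenerate for all $c$. At $c=1$ its class is $c_{\mathrm{top}}(\EE^\vee)\,\cvirPV(e(\rR_\og))$. At $c=0$ it is graded, with $k_j=(-a_1)\dotsm(-a_{j-1})$ and with weight $-(a_N+1)k_N$ on $\EE$. Lemma \ref{deform} and Proposition \ref{hilbert} give, with $\lambda_j=\lambda^{k_j}$,
\begin{equation*}
c_{\mathrm{top}}(\EE^\vee)\,\cvirPV(e(\rR_\og))=\lim_{\lambda\to1}\fc_{\lambda_N^{-a_N-1}}(\EE^\vee)\prod_{j=1}^N\fc_{\lambda_j}(-R\pi_*\cL_j^\rR).
\end{equation*}
\end{rem}

\end{document}
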